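# A short proof of the structure theorem for sets of bounded VC-dimension and small tripling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant and Pillay proved that a finite subset of a group with bounded VC-dimension and small tripling is, up to a small error, a union of boundedly many translates of a coset nilprogression. We give a short finitary proof. The new step is to choose the translates at random, which reduces the approximation to one expectation computation. The only quoted results are the Sauer–Shelah lemma and, as in the earlier proofs, the Breuillard–Green–Tao theorem. Small doubling suffices in place of small tripling.

## 1. Introduction

A subset $A$ of a group $G$ is **$d$-NIP** if the family $\{gA:g\in G\}$ has VC-dimension less than $d$. A set $S$ is **symmetric** if $1\in S=S^{-1}$. A coset nilprogression has **complexity** at most $m$ if its rank and step are at most $m$ and it is in $c$-normal form for some $c\le m$. These terms are recalled in Section 2.

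**Theorem 1.** *Let $A$ be a nonempty finite $d$-NIP subset of a group $G$ with $|A^2|\le k|A|$, and let $\varepsilon>0$. There are a coset nilprogression $P$ of complexity $O_{d,k,\varepsilon}(1)$ and a set $Z\subseteq AP$ with $|Z|<\varepsilon|A|$ such that:*

1. *$P\subseteq AA^{-1}\cap A^{-1}A$, and $A\subseteq CP$ for some $C\subseteq A$ with $|C|=O_{d,k,\varepsilon}(1)$;*
2. *$A\triangle DP\subseteq Z$ for some $D\subseteq C$;*
3. *if $g\in G\setminus Z$, then $|gP\cap A|<\varepsilon|P|$ or $|gP\cap A|>(1-\varepsilon)|P|$.*

*If $G$ is abelian, then $P$ is a proper coset progression.*

This contains the main theorem of Conant and Pillay [CP, Theorem 2.1]. That theorem has the stronger hypothesis $|A^3|\le k|A|$, and its second conclusion is $|(A\triangle DP)\setminus Z|<\varepsilon|P|$.

### Previous proofs

The proof in [CP] is model-theoretic. It uses ultraproducts, a stabilizer theorem for NIP formulas, Borel definability and generic locally compact domination. It then applies the theorem of Breuillard, Green and Tao [BGT].

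The simplest previous proof known to us is that of Conant and Terry [CT], which also gives bounds polynomial in $k$ and $1/\varepsilon$. It follows a three-step plan of Alon, Fox and Zhao [AFZ]:

- show that $A$ has many almost-periods;
- find a structured set $P$ of almost-periods, here using [BGT];
- approximate $A$ by translates of $P$.

The last step is easy when $P$ is a subgroup. In general, translates of $P$ overlap and their errors can accumulate. Conant and Terry carry out this step in their Section 3 by adapting arguments of Sisask [Sis] to nonabelian groups. They describe that section as the main technical obstacle in their paper.

### What is new

We keep this plan and remove that obstacle.

- **Random translates.** Lemma 2 shows that for *every* symmetric set $P$ of almost-periods, a random $D\subseteq A$ of suitable density has $DP$ close to $A$. Its proof is a few lines long and is the same in all groups. It uses no VC-dimension, no doubling of $A$ or $P$, and no auxiliary stabilizer.
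- **Fewer inputs.** We treat left and right almost-periods together and bound their number by double counting. This gives $P\subseteq AA^{-1}\cap A^{-1}A$ directly and requires only small doubling. We do not use the Plünnecke–Ruzsa inequalities, Tao's product-set theorems, Haussler's packing theorem, or the growth estimate [BGT, Lemma C.1].

We still quote [BGT] as the source of nilpotence. It is applied once, to an auxiliary set, and plays no part in the approximation and regularity lemma.

The proof of Theorem 1 is complete at the end of Section 3. Section 4 is optional. It shows that two further outputs of the earlier methods also have short proofs: polynomial bounds, and regularity with an arbitrarily small error.

## 2. Standard tools

**Sauer–Shelah lemma** [Sa, Sh]. *A family of VC-dimension at most $w$ has at most $(s+1)^w$ distinct traces on a set of at most $s$ points.*

**Ruzsa covering.** *If $X,Y\subseteq G$ are finite and $Y$ is symmetric, then $X\subseteq FY^2$ for some $F\subseteq X$ with $|F|\le |XY|/|Y|$.* Indeed, take a maximal $F\subseteq X$ for which the sets $fY$, $f\in F$, are pairwise disjoint.

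We use the definitions of [BGT, Section 2]. Let $\Pi(u_1,\dots,u_r;N_1,\dots,N_r)$ be the set of values of words in the $u_i^{\pm1}$ in which $u_i$ and $u_i^{-1}$ together occur at most $N_i$ times.

Let $H$ be a finite normal subgroup of a subgroup $G_0\le G$. Suppose $u_1,\dots,u_r\in G_0/H$ generate a nilpotent group of step at most $s$. The preimage $P\subseteq G_0$ of $\Pi=\Pi(u_1,\dots,u_r;N_1,\dots,N_r)$ is a **coset nilprogression** of rank $r$ and step $s$. It is finite and symmetric. It is in **$c$-normal form**, where $c\ge1$, if:

- (N1) $[u_i^{\pm1},u_j^{\pm1}]\in\Pi\big(u_{j+1},\dots,u_r;\frac{cN_{j+1}}{N_iN_j},\dots,\frac{cN_r}{N_iN_j}\big)$ for $i<j$;
- (N2) the products $u_1^{n_1}\cdots u_r^{n_r}$ with $|n_i|\le N_i/c$ are distinct;
- (N3) $c^{-1}\prod_i(2\lfloor N_i\rfloor+1)\le|\Pi|\le c\prod_i(2\lfloor N_i\rfloor+1)$.

When $G$ is abelian, $P$ is a coset progression. If (N2) holds with $c=1$, it is **proper**, and it is then in $1$-normal form.

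**Breuillard–Green–Tao theorem** [BGT, Theorem 2.10]. *Let $T\subseteq G$ be finite and symmetric, with $T^2$ covered by at most $K$ left translates of $T$. Then $T^4$ contains a coset nilprogression $P$ of complexity $O_K(1)$ with $|T|=O_K(|P|)$.*

**Addendum.** *There is also a symmetric set $Q$ with $Q^2\subseteq P$ and $|T|=O_K(|Q|)$. If $G$ is abelian, we may moreover take $P$ to be proper.*

*Proof.* Let $P^{(\lambda)}$ be obtained by replacing each $N_i$ with $\lambda N_i$, and put $Q=P^{(1/(2c))}$. Then $Q^2\subseteq P^{(1/c)}\subseteq P$. By (N2) and (N3),
$$|Q|\ge |H|\prod_i\Big(2\Big\lfloor \frac{N_i}{2c}\Big\rfloor+1\Big)\ge |H|\prod_i\frac{2N_i+1}{6c}\ge\frac{|P|}{c(6c)^r}.$$
If $G$ is abelian, replace $P$ by $P^{(1/c)}$, which is proper by (N2). ∎

## 3. The proof

### Random translates

**Lemma 2.** *Let $A,P$ be nonempty finite subsets of a group, with $P$ symmetric. Let $0<\delta\le 1/e$ and $L=\ln(1/\delta)$. Suppose that $|Ap\triangle A|\le\delta|A|$ for all $p\in P$.*

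*(a) For every $\varepsilon>0$, the set $Z_0=\{g:\varepsilon|P|\le|gP\cap A|\le(1-\varepsilon)|P|\}$ is contained in $AP$, and $|Z_0|\le\delta|A|/\varepsilon$.*

*(b) There is $D\subseteq A$ with $|D|\le 3L|A|/|P|$ and $|A\triangle DP|\le3L\delta|A|$.*

*Proof.* Put $f(x)=|xP\cap A|/|P|$ and $h=|1_A-f|$. The function $f$ is the average of the functions $1_{Ap}$ over $p\in P$. It therefore vanishes outside $AP$, and
$$\sum_x h(x)\le\delta|A|.$$
Since $f\ge\varepsilon$ and $h\ge\varepsilon$ on $Z_0$, part (a) follows.

For (b), put each element of $A$ into $D$ independently with probability $1-e^{-L/|P|}\le L/|P|$. A point $x$ lies in $DP$ exactly when $D$ meets $xP$. Hence
$$\Pr(x\notin DP)=e^{-Lf(x)}.$$
If $x\notin A$, then $\Pr(x\in DP)\le Lf(x)=Lh(x)$. If $x\in A$, then convexity and $L\ge1$ give
$$\Pr(x\notin DP)\le(1-f(x))+f(x)e^{-L}\le Lh(x)+\delta.$$
Summing over $x$ gives $\mathbb E|A\triangle DP|\le(L+1)\delta|A|$. Also $\mathbb E|D|\le L|A|/|P|$, so
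$$\mathbb E\big(|A\triangle DP|+\delta|P||D|\big)\le3L\delta|A|.$$
Any $D$ for which this sum is at most its mean satisfies both bounds. ∎

Part (a) is the usual Markov argument. Part (b) is in the spirit of Rogers's random coverings [R].

### Almost-periods

From now on $A$ is as in Theorem 1. Define
$$\|g\|=\frac{\max(|gA\triangle A|,\ |Ag\triangle A|)}{|A|},\qquad B_t=\{g\in G:\|g\|\le t\}.$$
Each $B_t$ is symmetric, and the triangle inequality gives $B_sB_t\subseteq B_{s+t}$. If $g\in B_1$, then both $gA\cap A$ and $Ag\cap A$ have at least $|A|/2$ elements. Since $\sum_g|gA\cap A|=|A|^2$, we obtain
$$B_1\subseteq AA^{-1}\cap A^{-1}A,\qquad |B_1|\le2|A|.\tag{1}$$

We need two classical observations. The first is a case of Ruzsa's triangle inequality. Fix a representation $z=x_zy_z^{-1}$, with $x_z,y_z\in A$, for each $z\in AA^{-1}$. The map $(z,a)\mapsto(x_za,y_za)$ is an injection from $AA^{-1}\times A$ to $A^2\times A^2$. Thus
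$$|AA^{-1}|\le k^2|A|.\tag{2}$$

The second is Assouad's duality bound: the right translates of $A$ have VC-dimension less than $2^d$. Otherwise there would be points $x_I$, for $I\subseteq\{1,\dots,d\}$, and elements $g_1,\dots,g_d$ with $x_I\in Ag_i$ exactly when $i\in I$. The left translates $x_I^{-1}A$ would then shatter $\{g_1^{-1},\dots,g_d^{-1}\}$.

Let $v\ge1$ be an upper bound for the sum of the VC-dimensions of the left and right translates of $A$. We may take $v=d+2^d$.

The next lemma is Dudley's sampling argument [D], applied to translates as packing bounds are in [AFZ, CT].

**Lemma 3.** *For $0<t\le1$ there is $F\subseteq A$ with $A\subseteq FB_t$ and $|F|\le M(t):=(8vk^2/t)^{2v}$.*

*Proof.* Choose a maximal $F\subseteq A$ with $\|a^{-1}b\|>t$ for all distinct $a,b\in F$. Then $A\subseteq FB_t$.

Put $N=|F|$, $\Omega=A^2\cup AA^{-1}$ and $\theta=t/(2k^2)$. For distinct $a,b\in F$, one of the subsets $aA\triangle bA$ and $Aa^{-1}\triangle Ab^{-1}$ of $\Omega$ has more than $t|A|$ elements. By (2), $t|A|\ge\theta|\Omega|$.

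Sample $s=\lceil 2\theta^{-1}\ln N\rceil$ independent uniform points of $\Omega$, and let $W$ be the set obtained. The map
$$a\mapsto(aA\cap W,\ Aa^{-1}\cap W)$$
fails to be injective on $F$ with probability at most $\binom N2e^{-\theta s}<1$. So it is injective for some $W$, and Sauer–Shelah gives
$$N\le(s+1)^v\le\big(2\theta^{-1}(1+\ln N)\big)^v\le(4v/\theta)^v\sqrt N.$$
The last step uses $1+\ln N\le2vN^{1/(2v)}$. Hence $N\le M(t)$. ∎

**Lemma 4.** *For $0<\delta\le1$ there are a coset nilprogression $P\subseteq B_\delta$ of complexity $O_{d,k,\delta}(1)$, proper if $G$ is abelian, and a symmetric set $Q$ with $Q^2\subseteq P$ and $|AQ|\le m|Q|$. Here $m$ depends only on $d,k,\delta$.*

*Proof.* Put $t=\delta/9$, $S=B_t$ and $M=M(t)$, and take $F$ from Lemma 3. Then $|A|\le M|S|$, and $|S^9|\le2|A|$ by (1). In particular, $|S^5|\le K|S|$ with $K=2M$.

By Ruzsa covering, $S^4$ is covered by at most $K$ left translates of $S^2$. Apply the Breuillard–Green–Tao theorem and its addendum to $T=S^2$. This gives $Q^2\subseteq P\subseteq S^8\subseteq B_\delta$, where $P$ has complexity $O_K(1)$ and $|S|=O_K(|Q|)$. Since $AQ\subseteq FS^9$,
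$$|AQ|\le2M|A|\le2M^2|S|\le O_K(M^2)\,|Q|.\qquad∎$$

### Proof of Theorem 1

We may assume $\varepsilon<1$. Put $\delta=\varepsilon^2/16$, so that $L=\ln(1/\delta)\le\delta^{-1/2}=4/\varepsilon$. Take $P,Q,m$ from Lemma 4.

By (1), $P\subseteq AA^{-1}\cap A^{-1}A$. Ruzsa covering gives $C_0\subseteq A$ with $|C_0|\le m$ and $A\subseteq C_0Q^2\subseteq C_0P$. In particular, $|A|\le m|P|$.

Take $Z_0$ and $D$ from Lemma 2, and put
$$C=C_0\cup D,\qquad Z=Z_0\cup(A\triangle DP).$$
Then $|C|\le(1+3L)m$, $Z\subseteq AP$, and
$$|Z|\le\Big(\frac\delta\varepsilon+3L\delta\Big)|A|\le\Big(\frac1{16}+\frac34\Big)\varepsilon|A|<\varepsilon|A|.$$
This proves conclusion 1. Conclusions 2 and 3 hold by the definition of $Z$. ∎

## 4. Two supplements

### Polynomial bounds

As in [AFZ, CT], a better choice of scale gives polynomial bounds.

**Proposition 5.** *For $0<\varepsilon<1$, Theorem 1 holds with $P$ of complexity $O_v(1)$ and $|C|=O_v\big((k/\varepsilon)^{16v+1}\big)$.*

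*Proof.* The proof of Lemma 4 works for any $0<t\le\delta/9$ and any $K$ with $|B_t^5|\le K|B_t|$. Put $K=9^{4v}$ and $t_j=\delta/9^j$. Let $j\ge0$ be least such that $|B_{t_j}|\le K|B_{t_{j+1}}|$. Such a $j$ exists because these sizes are positive integers. By (1) and Lemma 3,
$$2|A|\ge|B_{t_0}|\ge K^j|B_{t_j}|\ge \frac{K^j|A|}{M(t_j)}=\frac{9^{2vj}|A|}{M(\delta)}.$$
Thus $t=t_{j+1}$ is admissible, and $M(t)=9^{2v(j+1)}M(\delta)\le2\cdot9^{2v}M(\delta)^2$. We obtain complexity $O_K(1)=O_v(1)$ and
$$m=O_v(M(\delta)^4)=O_v\big((k/\varepsilon)^{16v}\big).$$
Finally, $|C|\le(1+12/\varepsilon)m$. ∎

### Regularity with an arbitrarily small error

Generic locally compact domination [CP, Section 6] gives more than Theorem 1 records. Outside $Z$, the error in conclusion 3 can be made arbitrarily small in terms of the other bounds. Here is a direct proof. The idea of repeatedly splitting sets by translates is related to Simon's work on boundaries of VC-sets [Sim].

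**Proposition 6.** *Let $A$ be as in Theorem 1, let $\varepsilon>0$, and let $\varphi:(0,1]\to(0,1]$ be any function. There are $t\in(0,1]$, taken from a finite set depending only on $d,k,\varepsilon,\varphi$, and $Z\subseteq G$ with $|Z|<\varepsilon|A|$, such that*
$$\min\big(|gB_t\cap A|,\ |gB_t\setminus A|\big)<\varphi(t)|A|\qquad\text{for all }g\notin Z.$$

*Proof.* Put $\eta=\varepsilon/(3k^2)$, and choose a positive integer $n$ with $(1+\eta)^n>(n+1)^v$. Define
$$\gamma_0=1,\qquad t_i=\frac{\gamma_i}{6n},\qquad\gamma_{i+1}=\frac{\gamma_i\varphi(t_i)}2.$$

We choose $x_1,x_2,\dots$ successively. At stage $i$, partition $A$ into cells according to membership in $x_1^{-1}A,\dots,x_i^{-1}A$. The cell containing $a$ is determined by $Aa^{-1}\cap\{x_1,\dots,x_i\}$, so there are at most $(i+1)^v$ cells.

Call a cell $U$ *large* if $|U|\ge\gamma_i|A|$. Say that $x$ *splits* $U$ if both $xU\cap A$ and $xU\setminus A$ have at least $\gamma_{i+1}|A|$ elements. Every such $x$ lies in $AA^{-1}$.

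Suppose each large cell is split by at least $\varepsilon|A|/3$ elements. By (2) and averaging, some $x_{i+1}$ splits at least a proportion $\eta$ of the large cells. Every large cell contains a large cell of the next stage, since $\gamma_{i+1}\le\gamma_i/2$, and every split cell contains two. The number of large cells is therefore multiplied by at least $1+\eta$.

There is one large cell at stage $0$, so this cannot happen $n$ times. Hence at some stage $i<n$ there is a large cell $U$ whose set $X$ of splitting elements has size less than $\varepsilon|A|/3$. Put $t=t_i$. Since $U$ is a Boolean combination of at most $n$ left translates of $A$,
$$|Up\triangle U|\le nt|A|\le|U|/6\qquad(p\in B_t).\tag{3}$$

Let $Z$ be the set of $g$ such that $gu^{-1}\in X$ for at least $|U|/3$ elements $u\in U$. Double counting gives $|Z|\le3|X|<\varepsilon|A|$.

Fix $g\notin Z$. Then $gu^{-1}$ fails to split $U$ for more than two thirds of the $u\in U$. So there are $E\in\{A,G\setminus A\}$ and $V\subseteq U$ with $|V|\ge|U|/3$ such that
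$$|gu^{-1}U\cap E|<\gamma_{i+1}|A|\qquad(u\in V).$$
For each $p\in B_t$, (3) shows that at least half of the $u\in V$ satisfy $up\in U$, that is, $gp\in gu^{-1}U$. Therefore
$$\tfrac12|V|\,|gB_t\cap E|\le\sum_{u\in V}|gu^{-1}U\cap E|<|V|\gamma_{i+1}|A|.$$
Since $2\gamma_{i+1}\le\varphi(t)$, the result follows. ∎

The same bound then holds with $B_t$ replaced by any subset, in particular by the progression $P\subseteq B_t$ of Lemma 4. The complexity of that progression and the ratio $|A|/|P|$ are bounded in terms of $d,k,t$ alone. So $\varphi$ can be chosen to make the error, relative to $|P|$, as small as desired in terms of those bounds.
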